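\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\Bel}{\mathscr B}
\newcommand{\New}{\mathcal N_{\mathscr B}}
\newcommand{\Ell}{\mathscr E}
\newcommand{\Fam}{\mathscr D}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Wild and universal steady Euler flows\\ from quadratic tangencies}
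\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Florio and Peralta-Salas proved that the Beltrami fields on $\R^3$ with sharp decay have a non-empty Newhouse domain, and that the Poincar\'e maps of a generic field in this domain approximate every area preserving map of the disk. They also proved a version for families. We give a short proof of these theorems which uses neither wild hyperbolic sets, nor tangencies of high order, nor the Cauchy--Kovalevskaya theorem. The Beltrami equation enters through one lemma on distributions supported on curves. Universality comes from compositions of quadratic H\'enon maps in which only the constant terms are free. The proof also shows that every homoclinic tangency of such a field unfolds non-degenerately, as those authors conjectured, and that the spheromak lies in the Newhouse domain.
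\end{abstract}

\tableofcontents

\section{Introduction and main results}

A steady flow of an ideal fluid in $\R^3$ is a vector field $X$ such that
\[
\nabla_XX=-\nabla P,\qquad \Div X=0
\]
for some pressure $P$. Among these flows are the \emph{Beltrami fields}, the solutions of $\curl X=X$, for which $P=-|X|^2/2$. Arnold \cite{Ar} expected their stream lines to be as intricate as the orbits of celestial mechanics. Berger, Florio and Peralta-Salas \cite{BFP} confirmed this in a strong form. Our purpose is to give a simpler proof of their three main theorems, which we now recall.

Let $\Bel$ be the Fr\'echet space of Beltrami fields on $\R^3$ for which all the seminorms $\sup_x(1+|x|)\,|D^\alpha X(x)|$ are finite. A \emph{saddle} is a hyperbolic periodic orbit. A \emph{homoclinic tangency} is an orbit along which the stable and unstable manifolds of a saddle meet non-transversally. A quadratic tangency \emph{unfolds non-degenerately} in a family if the two manifolds move across each other with non-zero speed. Consider the fields which have a quadratic homoclinic tangency that unfolds non-degenerately in some family in $\Bel$. The interior of the closure of this set is the \emph{Newhouse domain} $\New$.

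\begin{theo}\label{A}
The Newhouse domain $\New$ is not empty.
\end{theo}

Let $\D\subset\R^2$ be the closed unit disk and $\I=[-1,1]$. For $J\ge0$, let $\Fam_J$ be the space of smooth families $(G_p)_{p\in\I^J}$ of area and orientation preserving embeddings $G_p:\D\to\R^2$, with the topology of $C^\infty(\I^J\times\D,\R^2)$.

\begin{definition}
A map $G\in\Fam_0$ is a \emph{renormalized iteration} of $X$ in an open set $U\subset\R^3$ if there is an embedding $\phi:\R^2\to U$ transverse to $X$ such that the orbits starting on $\phi(\D)$ return to $\phi(\R^2)$ without leaving $U$, with first return map $\phi\circ G\circ\phi^{-1}$. The field $X$ is \emph{compactly universal} if, for some bounded $U$, these maps $G$ are dense in $\Fam_0$.
\end{definition}

\begin{theo}\label{B}
The compactly universal fields contain a countable intersection of open and dense subsets of $\New$.
\end{theo}

\begin{theo}\label{C}
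The domain $\New$ is compactly para-universal: for every non-empty open set $\mathcal V\subset\New$ there is a ball $U\subset\R^3$ with the following property. For every $J\ge0$ and every non-empty open set $\mathcal O\subset\Fam_J$, some smooth family $(X_p)_{p\in\I^J}$ in $\mathcal V$ has a smooth family of renormalized iterations in $U$ which belongs to $\mathcal O$.
\end{theo}

The definition in \cite{BFP}, read literally, chooses $U$ before $\mathcal V$. Remark~\ref{order} shows that $U$ has to depend on $\mathcal V$, as it does above.

Our proof also locates the Newhouse domain. A periodic orbit is \emph{elliptic} if its multipliers are not real. At each of its points the linearized return map then preserves a family of ellipses in the normal plane. We call the orbit \emph{eccentric} if at some point these ellipses are not circles. The fields with an eccentric elliptic orbit form an open set $\Ell\subset\Bel$.

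\begin{theo}\label{D}
The set $\Ell$ is a dense subset of $\New$. Its closure contains every field of $\Bel$ which has a homoclinic tangency, quadratic or not.
\end{theo}

In particular $\New$ is unchanged if all homoclinic tangencies are admitted in its definition.

\section{Relation to earlier work on universal dynamics}

The proof in \cite{BFP} has three layers. A first tangency is built on a double heteroclinic link, by means of a Cauchy--Kovalevskaya theorem for curl, an inverse of the Melnikov operator and the global approximation theorem of \cite{EP}. Duarte's wild horseshoes \cite{Du} then give an open set, and details of their construction are used to unfold many tangencies independently. Finally, the theory of Gonchenko, Turaev and Shilnikov \cite{GTS} merges these into a tangency of high order and renormalizes it to a H\'enon map of high degree, to which Turaev's approximation theorem \cite{Tu03} applies. The recent universality theorems of Garrido and Mart\'in \cite{GM} and of Mints and Turaev \cite{MT} also pass through tangencies of high order.

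None of these results enters our proofs. We take from textbooks the basic theory of invariant manifolds and horseshoes \cite{Ir,PT}, the Birkhoff normal form and Moser's twist theorem \cite{SM}, and two facts of linear analysis \cite{CK,Ho}. Several of the ideas have predecessors:
\begin{enumerate}
\item The duality in the appendix is that of the Lax--Malgrange approximation theorem. The passage from the Helmholtz equation to decaying Beltrami fields is as in \cite{EP}.
\item The resonant pendulum near an elliptic point is classical, see Zehnder \cite{Ze}, and the area argument in \S\ref{sec:elliptic} goes back to Poincar\'e. For unconstrained area preserving maps, tangencies and universality near elliptic points are in Gelfreich and Turaev \cite{GT}; see also \cite{MR}.
\item Creating new tangencies by varying a ratio of exponents, while an old tangency is kept, is the method of moduli of \cite{GS,GTS}.
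\item The normal form at a saddle and the rescaling to H\'enon maps come from the same circle of works \cite{MR,GTS}. Chains of several passages are rescaled in \cite{Tu15,BT19,GLT}.
\item Lemma~\ref{shears} follows the method of Anders\'en and Lempert \cite{AL}. Versions with shears of arbitrary degree are in \cite{Tu03,BT22}.
\end{enumerate}
We have not found in the literature Propositions~\ref{indep} and~\ref{henon}, nor the counting argument of \S\ref{sec:count}. They are what makes the proof short.

\section{Structure of the proof}

To \emph{perturb} a field means to make an arbitrarily small change within $\Bel$. Continuations of orbits keep their names. All our families lie in finite dimensional affine subspaces of $\Bel$. Limits of maps, and the symbol $o(1)$, refer to $C^\infty$ convergence on compact sets, jointly in the variables and the parameters.

A section transverse to $X$ carries the area form $i_X\mathrm{vol}$, which holonomy maps preserve. If this form is $w\,dx\wedge dy$, then
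\begin{equation}\label{darboux}
\Big(x,\ \int_0^y w(x,y')\,dy'\Big)
\end{equation}
are area preserving coordinates, and they depend smoothly on the field.

\subsection{Perturbations in the space of Beltrami fields}\label{sec:quant}

We attach \emph{quantities} to three kinds of orbits of $X\in\Bel$. Each quantity is a smooth function of the vector field near $X$.
\begin{enumerate}
\item[(a)] \emph{A saddle.} The quantity is its stable multiplier $\lambda$.

\item[(b)] \emph{A homoclinic or heteroclinic tangency.} On a section centered at a point of this orbit, write the two tangent arcs of unstable and stable manifold as graphs $y=u(x)$ and $y=s(x)$, and put $d=u-s$. The quantities are the derivatives $d^{(j)}(0)$, $j\ge0$.

\item[(c)] \emph{An eccentric elliptic orbit.} One quantity is a multiplier $\Lambda$. If $\Lambda(X)$ is a primitive $q$-th root of unity with $q\ge5$, there are two more. Use a complex coordinate $\zeta$ in which the return map is $\Lambda\zeta+O(|\zeta|^2)$, and remove by the usual polynomial substitutions all monomials of degree less than $q$ other than $\zeta|\zeta|^{2j}$ and $\bar\zeta^{q-1}$. The quantities are the resulting coefficients $B$ of $\zeta|\zeta|^2$ and $C$ of $\bar\zeta^{q-1}$. When $\Lambda^q=1$, another normalization only multiplies $B$ and $C$ by non-zero factors.
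\end{enumerate}
In (b), the tangency is quadratic when $d''(0)\ne0$. For nearby fields, the critical value $\mu$ of $d$ is then called the \emph{splitting}. It vanishes exactly when the tangency persists. Its differential at $X$ is that of $d(0)$, and it is independent of the section and the coordinates up to a non-zero factor.

\begin{proposition}\label{indep}
Take finitely many distinct orbits of $X\in\Bel$ of the kinds above. The differentials at $X$ of their quantities, restricted to $\Bel$, are linearly independent over $\CC$.
\end{proposition}

Hence any finitely many quantities of kinds (a) and (b) are local coordinates on a suitable affine subspace of $\Bel$ through $X$. In particular every homoclinic tangency unfolds non-degenerately in $\Bel$, as conjectured in the introduction of \cite{BFP}. The proposition is proved in the appendix. The four propositions that follow use the Beltrami equation only through it and through $\Div X=0$.

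\subsection{From an elliptic orbit to many tangencies}

Let $U\subset\R^3$ be an open ball, and let $\Ell_U$ be the open set of fields with an eccentric elliptic orbit inside $U$. The next two statements are proved in \S\ref{sec:elliptic} and \S\ref{sec:many}.

\begin{proposition}\label{first}
Every field in $\Ell_U$ can be perturbed so that it has, inside $U$, a saddle and two distinct orbits homoclinic to it, at least one of which is a tangency.
\end{proposition}

\begin{proposition}\label{many}
For every $N\ge1$, a field with such a saddle can be perturbed so that the saddle has $N$ distinct quadratic homoclinic tangencies inside $U$.
\end{proposition}

\subsection{From many tangencies to arbitrary dynamics}

Given non-zero real numbers $b_1,c_1,\dots,b_N,c_N$ and $m\in\R^N$, put
\begin{equation}\label{H}
H_i(x,y)=\big(b_iy,\ m_i-x/b_i+c_iy^2\big),\qquad \mathbf H_m=H_N\circ\dots\circ H_1 .
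\end{equation}

\begin{proposition}\label{rescale}
Let a saddle $O$ of $X\in\Bel$ have distinct quadratic homoclinic tangencies $\Gamma_1,\dots,\Gamma_N$. There are non-zero numbers $b_i,c_i$, a transverse disk $\Sigma$, fields $X_{n,m}\in\Bel$ and charts $z\mapsto\Phi_{n,m}(z)\in\Sigma$, each of constant Jacobian for the area form of $X_{n,m}$, with the following properties. They are defined and smooth for $(m,z)$ in any given compact subset of $\R^N\times\R^2$ once $n$ is large, and as $n\to\infty$:
\begin{enumerate}
\item[(i)] $X_{n,m}\to X$;
\item[(ii)] the first return map of $X_{n,m}$ to $\Sigma$, read in the chart $\Phi_{n,m}$, tends to $\mathbf H_m$;
\item[(iii)] the orbit segments which realize this return meet $\overline\Sigma$ only at their endpoints, and tend to $O\cup\Gamma_1\cup\dots\cup\Gamma_N$ in the Hausdorff metric.
\end{enumerate}
\end{proposition}

We have no control over the $b_i$ and $c_i$. The next statement shows that none is needed.

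\begin{proposition}\label{henon}
For every non-empty open set $\mathcal O\subset\Fam_J$ there is $N$ with the following property. For all non-zero $b_1,c_1,\dots,b_N,c_N$, there are a smooth map $m:\I^J\to\R^N$ and a smooth family of invertible affine maps $A_p$ such that $(A_p^{-1}\circ\mathbf H_{m(p)}\circ A_p|_\D)_{p\in\I^J}$ belongs to $\mathcal O$.
\end{proposition}

Both are proved in \S\ref{sec:bif}.

\subsection{Proofs of Theorems \ref{A}--\ref{D}}

\begin{proof}[Proof of Theorem \ref{D}]
By Propositions \ref{indep}, \ref{first} and \ref{many}, every field of the open set $\Ell$ is a limit of fields with a quadratic tangency that unfolds non-degenerately. Thus $\Ell\subset\New$.

Conversely, let $X$ have a homoclinic tangency to a saddle $O$. By Proposition~\ref{indep} a perturbation makes it quadratic. Apply Proposition~\ref{rescale} with $N=1$ and $m=0$. The origin is a fixed point of $H_1$ with multipliers $\pm i$, so $X_{n,0}$ has an elliptic orbit for large $n$, and these orbits accumulate on $O$. Along an elliptic orbit which is not eccentric, the linearized holonomy between normal planes is conformal. This property passes to limits and fails along the saddle $O$. Hence $X_{n,0}\in\Ell$ for large $n$. This proves the second assertion, and with it $\New\subset\overline\Ell$.
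\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We check that $\Ell$ contains the \emph{spheromak} \cite{ChK}
\[
X_*=(\curl\curl+\curl)\Big(\frac{\sin|x|}{|x|}\,e_z\Big)\in\Bel .
\]
In cylindrical coordinates its stream lines satisfy
\[
\dot r=-\psi_z/r,\qquad \dot z=\psi_r/r,\qquad \dot\theta=\psi/r^2,\qquad \psi=r^2F(|x|)/|x|^2,
\]
where $F(t)=t^{-1}\sin t-\cos t$ solves $F''=(2t^{-2}-1)F$. Since $F$ oscillates, it has a critical point $R>2$, and $F(R)\ne0$. The circle $\{r=R,\ z=0\}$ is then a periodic orbit. With $\tilde r=r-R$, its linearized equations are
\[
\frac{d\tilde r}{d\theta}=\frac2R\,z,\qquad \frac{dz}{d\theta}=-\Big(R-\frac2R\Big)\tilde r .
\]
One turn gives a rotation angle $2\pi\sqrt{2-4/R^2}\in(2\pi,3\pi)$, so the orbit is elliptic. It is eccentric because $R-2/R\ne2/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem~\ref{D}, $\mathcal V$ meets $\Ell_U$ for some ball $U$. Given $\mathcal O$, take $N$ from Proposition~\ref{henon}. Propositions \ref{first} and \ref{many} give $X\in\mathcal V$ with a saddle and $N$ quadratic homoclinic tangencies inside $U$. Proposition~\ref{rescale} gives the $b_i,c_i$, and Proposition~\ref{henon} then gives $m(p)$ and $A_p$.

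For large $n$ the fields $X_{n,m(p)}$ lie in $\mathcal V$. Their first return maps, read in the charts $\Phi_{n,m(p)}\circ A_p$, form a family in $\mathcal O$, and the orbit segments involved stay in $U$. To obtain embeddings of all of $\R^2$, precompose the charts with a fixed diffeomorphism from $\R^2$ onto a large open disk which is the identity near $\D$ and near its images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(\mathcal O_k)$ be a countable base of non-empty open subsets of $\Fam_0$, and let $U$ range over the balls of integer radius about the origin. Let $\mathscr G_{U,k}$ be the interior of the set of fields with a renormalized iteration in $U$ that belongs to $\mathcal O_k$.

The field constructed in the previous proof, for $J=0$ and $\mathcal O=\mathcal O_k$, lies in $\mathscr G_{U,k}$. Indeed its first return persists by Proposition~\ref{rescale}(iii), and for nearby fields a small correction of the chart, as in \eqref{darboux}, makes the Jacobian constant again. So $\mathscr G_{U,k}$ meets every non-empty open subset of $\Ell_U$. Therefore
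\[
\Ell\cap\bigcap_{U,k}\big(\mathscr G_{U,k}\cup(\Bel\setminus\overline{\Ell_U})\big)
\]
is a countable intersection of open and dense subsets of $\New$. Each of its elements lies in some $\Ell_U$, hence in $\mathscr G_{U,k}$ for all $k$, and so is compactly universal.
\end{proof}

\begin{remark}\label{order}
In Theorem~\ref{C} one ball $U$ serves for all $\mathcal V\subset\Ell_U$, but no ball serves for all $\mathcal V\subset\New$. To see this, take $Y\in\Bel$ close on $\overline U$ to the Beltrami field $(\sin x_3,\cos x_3,0)$, whose orbits are straight lines; such a $Y$ exists by \cite[Theorem 8.3]{EP}. For large $|v|$, the field $Y+X_*(\cdot-v)$ lies in $\Ell$, and no field near it has a periodic orbit in $U$. None of these fields has a renormalized iteration in $U$ close to a map with a hyperbolic fixed point at the origin.
\end{remark}

\section{Elements of bifurcation theory}\label{sec:bif}

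\subsection{Passing near a saddle}

\begin{lemma}\label{local}
Let $(X_a)$ be a smooth family in $\Bel$ and let $O$ be a saddle of $X_0$, with stable multiplier $\lambda=\lambda(a)$ and return map $L$. On a section through $O$ there are area preserving coordinates $(x,y)$, smooth in $a$, such that $W^s_{loc}=\{y=0\}$, $W^u_{loc}=\{x=0\}$ and
\[
R_n:=\diag(\lambda^{-n},1)\circ L^n\circ\diag(1,\lambda^n)\longrightarrow\id
\]
on a fixed box around $(a,x,y)=0$.
\end{lemma}

\begin{proof}
Center the coordinates at the fixed point, diagonalize the linear part, and straighten the two invariant curves by shears. On the $x$-axis, $L$ is linearized by $\chi=\lim\lambda^{-k}L^k$, which is smooth in $(a,x)$. The change $(x,y)\mapsto(\chi(x),y/\chi'(x))$ preserves area and fixes the $y$-axis pointwise. Make this change, and the analogous one for the $y$-axis.

Now $L=(\lambda xf_1,\lambda^{-1}yf_2)$, with $f_1=1$ on the $x$-axis and $f_2=1$ on the $y$-axis. Since $\det DL=1$, both functions equal $1$ on both axes. So $f_j=1+xy\,g_j$ with $g_j$ smooth. With $D_k=\diag(\lambda^k,\lambda^{n-k})$, the map $R_n$ is the composition of the $n$ maps
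\[
D_{k+1}^{-1}\circ L\circ D_k(x,y)=\big(x(1+\lambda^nxy\,g_1\circ D_k),\ y(1+\lambda^nxy\,g_2\circ D_k)\big),\qquad 0\le k<n .
\]
Fix $\vartheta$ with $\max_a|\lambda|<\vartheta<1$. Each factor is $\id+O(\vartheta^n)$ in every $C^r$ norm in $(a,x,y)$, uniformly in $k$. Hence $R_n=\id+O(n\vartheta^n)$.
\end{proof}

The lemma contains the inclination lemma with its rate. If an arc crosses $W^s_{loc}$ transversally at a point $(x_0,0)$ of the box, its $n$-th image contains a graph
\begin{equation}\label{rate}
x=\lambda^n\big(x_0+o(1)\big)
\end{equation}
over a fixed interval of $W^u_{loc}$.

\subsection{Proof of Proposition \ref{rescale}: rescaling along a chain of tangencies}

Indices are taken modulo $N$. By Proposition~\ref{indep}, there is a family $(X_a)_{a\in\R^N}$ with $X_0=X$ on which the $N$ splittings are local coordinates. Use Lemma~\ref{local}. Choose points $(0,y_i)$ and $(x_i,0)$ of $\Gamma_i$ inside the box, and let $T_i=(P_i,Q_i)$ be the holonomy along $\Gamma_i$ from the first to the second. For small $a$, let $y_i$ be the critical point of $Q_i(0,\cdot)$ and let $x_i=P_i(0,y_i)$. After a change of parameters, $Q_i(0,y_i)=a_i$. All derivatives of $T_i$ below are taken at $(0,y_i)$. At $a=0$ put
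\[
b_i=\partial_yP_i,\qquad c_i=\tfrac12\partial_y^2Q_i\ne0 .
\]
Since $\partial_yQ_i=0$ and $T_i$ preserves area, $b_i\ne0$ and $\partial_xQ_i=-1/b_i$ at $a=0$.

Let $\varepsilon=\lambda(a)^n$. As $R_n\to\id$, the equation $R_n(x_i,v_i)=(u_{i+1},y_{i+1})$ defines smooth functions $v_i$ and $u_{i+1}$ of $a$, which tend to $y_{i+1}$ and $x_i$. Consider the charts
\[
\Phi_i(\xi,\eta)=(\varepsilon u_i+\varepsilon^2\xi,\ y_i+\varepsilon\eta),\qquad
\Psi_i(\xi,\eta)=(x_i+\varepsilon\xi,\ \varepsilon v_i+\varepsilon^2\eta).
\]
The passage near $O$ becomes
\[
\Phi_{i+1}^{-1}\circ L^n\circ\Psi_i(z)=\frac{R_n((x_i,v_i)+\varepsilon z)-R_n(x_i,v_i)}{\varepsilon}
=\int_0^1DR_n\big((x_i,v_i)+t\varepsilon z\big)z\,dt\longrightarrow z .
\]
By Taylor's formula, the two components of $\Psi_i^{-1}\circ T_i\circ\Phi_i(\xi,\eta)$ are
\begin{gather*}
u_i\,\partial_xP_i+\eta\,\partial_yP_i+o(1),\\
\varepsilon^{-2}M_i+\xi\,\partial_xQ_i+\tfrac12u_i^2\,\partial_x^2Q_i+u_i\eta\,\partial_x\partial_yQ_i+\tfrac12\eta^2\,\partial_y^2Q_i+o(1),
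\end{gather*}
where $M_i(a)=a_i+\varepsilon(u_i\,\partial_xQ_i-v_i)$.

The map $M=(M_i)$ tends to the identity. Put $a^*=M^{-1}(0)$ and $\varepsilon_*=\varepsilon(a^*)$, and let $X_{n,m}=X_a$ with $a=M^{-1}(\varepsilon_*^2m)$. Then (i) holds. Moreover $a-a^*=O(\varepsilon_*^2)$, with all its derivatives in $m$. Since $n\varepsilon_*^2\to0$, we get $\varepsilon/\varepsilon_*=(\lambda(a)/\lambda(a^*))^n\to1$, and so $\varepsilon^{-2}M_i\to m_i$. Therefore
\[
\Phi_{i+1}^{-1}\circ L^n\circ T_i\circ\Phi_i(\xi,\eta)\longrightarrow
\big(e_i+b_i\eta,\ m_i+e_i'-\xi/b_i+c_i(\eta-e_i'')^2\big)
\]
for some constants $e_i,e_i',e_i''$. We remove the $e_i''$ by translating $\eta$ in each chart, then the $e_i$ by translating $\xi$, then the $e_i'$ by translating $m$. The limit is now $H_i$. Thus $L^n\circ T_N\circ\dots\circ L^n\circ T_1$, read in the chart $\Phi_{n,m}:=\Phi_1$, tends to $\mathbf H_m$.

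Let $\Sigma$ be a small disk about $(0,y_1)$ whose closure meets $O\cup\bigcup\Gamma_i$ only at that point. As $n\to\infty$, our orbit segments follow more and more closely the forward half of $\Gamma_1$, then $\Gamma_2,\dots,\Gamma_N$, then the backward half of $\Gamma_1$, with passages near $O$ in between. This gives (iii). It also shows that the return is the first one, so (ii) holds.\qed

\subsection{Proof of Proposition \ref{henon}: quadratic H\'enon maps suffice}

Write $\{f,g\}=f_xg_y-f_yg_x$ and $\nabla^\perp f=(-f_y,f_x)$. For a non-constant affine function $h$ on $\R^2$, the flow of the Hamiltonian $h^3/3$ consists of the \emph{quadratic shears}
\[
\sigma_h^t(z)=z+t\,h(z)^2\,\nabla^\perp h .
\]
Note that $\sigma_h^t=\sigma^1_{t^{1/3}h}$, with the real cube root.

\begin{lemma}\label{shears}
Every non-empty open set $\mathcal O\subset\Fam_J$ contains a family $\sigma^1_{h_M}\circ\dots\circ\sigma^1_{h_1}$, where the affine functions $h_j$ depend smoothly on $p$, and $\{h_j,h_{j+1}\}\ne0$ for all $p$ and all $j$ modulo $M$.
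\end{lemma}

\begin{proof}
Let $\mathcal P$ be the linear span of the polynomials $\frac13h^3\circ\sigma$, where $\sigma$ is any composition of quadratic shears. The flow of such a polynomial is $\sigma^{-1}\circ\sigma_h^t\circ\sigma$, again a composition of quadratic shears. We claim that $\mathcal P=\R[x,y]$. Cubes of affine functions span the polynomials of degree at most $3$. If $f\in\mathcal P$, then $f\circ\sigma_h^t$ is a polynomial in $t$ with values in $\mathcal P$, so its linear coefficient $\frac13\{h^3,f\}$ lies in $\mathcal P$. Every monomial of degree $k\ge4$ is a multiple of $\{x^3,f\}$ or $\{y^3,f\}$ for a monomial $f$ of degree $k-1$. The claim follows by induction.

Let $(G_p)\in\mathcal O$. It is joined to the identity through families of area preserving embeddings: use $G_{tp}$, then $G_0(0)+(G_0(tz)-G_0(0))/t$, then a path of affine maps. This isotopy is generated by a Hamiltonian defined on the moving disks and smooth in $(t,p,z)$. Extend it smoothly and approximate it by a polynomial, so closely that the time-one maps still form a family in $\mathcal O$. By the claim, this polynomial is a finite sum $\sum_kg_k(t,p)f_k(z)$, with each $f_k$ of the form $\frac13h^3\circ\sigma$.

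On each interval $[j/n,(j+1)/n]$, replace its flow by the composition of the flows of the $f_k$ for the times $g_k(j/n,p)/n$. The error is $O(n^{-2})$ per step in every $C^r$ norm, so the total error is $O(1/n)$. Hence $\mathcal O$ contains a finite composition of maps $\sigma_h^{t(p)}$, with $t$ smooth and $h$ independent of $p$.

Writing $t=(t+c)-c$ with a large constant $c$, we may assume that no $t$ vanishes anywhere. Then $t^{1/3}h$ is smooth in $p$. Finally, insert $\sigma^1_{h_0}$ after each factor, where $h_0$ is a very small linear function whose gradient is parallel to none of the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{henon}]
Take $h_1,\dots,h_M$ from the lemma and put $N=2M$. Indices $i$ are modulo $N$, and everything below is smooth in $p$. Let $\kappa>0$. For $i=2j$ put
\[
\ell_i=\big(\kappa/(b_ic_i)\big)^{1/3}h_j .
\]
For odd $i$, the gradients of $\ell_{i-1}$ and $\ell_{i+1}$ are independent. So there are unique linear functions $\ell_i$, $i$ odd, such that
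\begin{equation}\label{bracket}
b_i\{\ell_i,\ell_{i+1}\}=\kappa\quad\text{for all }i .
\end{equation}
Each of them is $\kappa^{2/3}$ times a function independent of $\kappa$.

By \eqref{bracket}, $\{\ell_i,\ b_i\ell_{i+1}+b_{i-1}\ell_{i-1}\}=0$. We can therefore define numbers $\tau_i$ and affine maps $A_i$ by
\[
b_i\nabla\ell_{i+1}+b_{i-1}\nabla\ell_{i-1}=2b_ic_i\tau_i\nabla\ell_i,\qquad
A_i=\big(b_{i-1}(\tau_{i-1}+\ell_{i-1}),\ \tau_i+\ell_i\big).
\]
The Jacobian of $A_i$ is $\kappa$. Substitute $A_i$ in \eqref{H}. By the choice of $\tau_i$, the map $H_i\circ A_i-A_{i+1}$ equals $(0,c_i\ell_i^2)$ up to a constant in the second component. Choose $m_i$ to cancel this constant. By \eqref{bracket}, the linear part of $A_{i+1}$ sends $(b_i/\kappa)\nabla^\perp\ell_i$ to $(0,1)$. Hence
\[
A_{i+1}^{-1}\circ H_i\circ A_i(z)=z+\frac{b_ic_i}{\kappa}\,\ell_i(z)^2\,\nabla^\perp\ell_i .
\]
For $i=2j$ this is exactly $\sigma^1_{h_j}$. For odd $i$ it is $\id+O(\kappa)$. So $A_1^{-1}\circ\mathbf H_m\circ A_1$ tends to the family of Lemma~\ref{shears} as $\kappa\to0$, and belongs to $\mathcal O$ for small $\kappa$.
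\end{proof}

\section{Proof of Proposition \ref{first}: a tangency near an elliptic orbit}\label{sec:elliptic}

We let a resonant saddle shrink into the elliptic orbit, and show that its homoclinic orbits cannot all remain transverse.

\subsection{The resonant pendulum}

By Proposition~\ref{indep}, the differential of $\Lambda$ does not vanish on $\Bel$. After a perturbation, $\Lambda=e^{2\pi il/q}$ with $l,q$ coprime and $q\ge5$. As $|\Lambda|=1$ on $\Bel$, the kernel of its differential is a real hyperplane. By the same proposition, the differentials of $B$ and $C$ do not vanish on this hyperplane. A perturbation within the level set of $\Lambda$ therefore gives $BC\ne0$.

Now take a family in $\Bel$ through this field, with multiplier $e^{i(2\pi l/q+a)}$. In a suitable area preserving coordinate, smooth in $a$, its return maps have the Birkhoff normal form
\[
f(\zeta)=e^{2\pi il/q}\big(\zeta e^{i\omega_a(|\zeta|^2)}+C_a\bar\zeta^{q-1}\big)+O(|\zeta|^q),\qquad \omega_a(t)=a+\beta_at+\cdots,
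\]
where $\omega_a$ is a real polynomial and $\beta_0C_0\ne0$. Since $q\ge5$ and $\beta_0\ne0$, Moser's twist theorem \cite{SM} applies: any given neighborhood of $0$ contains, for all small $a$, an $f$-invariant disk which contains a fixed neighborhood of $0$. So all the orbits considered below are defined for all time, and the corresponding stream lines stay in a compact subset of $U$.

For small $\rho>0$, let $a=a(\rho)$ solve $\omega_a(\rho^2)=0$. Put $\delta=\rho^{q/2}$ and $\zeta=(\rho+\delta y/\rho)e^{i\theta}$. Since $q>4$, we have $\rho^{q-2}=o(\delta)$ as $\rho\to0$. The quotient $f(\zeta)/(e^{2\pi il/q}\zeta)$ thus has argument $\delta(2\beta_0y+o(1))$ and modulus $1+\rho^{q-2}(\mathrm{Re}(C_0e^{-iq\theta})+o(1))$. In other words,
\[
f(\theta,y)=(\theta+2\pi l/q,\ y)+\delta\big(V+o(1)\big),\qquad V=\big(2\beta_0y,\ \mathrm{Re}(C_0e^{-iq\theta})\big),
\]
and $g:=f^q=\id+q\delta(V+o(1))$.

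The pendulum $V$ has $q$ hyperbolic zeros, joined in a cycle by separatrices which are graphs over $\theta$. Near each of these zeros $g$ has a unique fixed point, and together they form one hyperbolic orbit of $f$. The iterate $g^{\lfloor1/(q\delta)\rfloor}$ tends to the time-one map of $V$. So compact arcs of the invariant curves of these fixed points converge in $C^1$ to arcs of the separatrices.

Fix one separatrix. Let $W^u\subset W^u(O_0)$ and $W^s\subset W^s(O_1)$ be the branches that follow it, where $O_0,O_1$ are the fixed points near its ends. Fix a compact interval $I$ of angles strictly between these ends. For $0<\rho\le\rho_0$, with $\rho_0$ small, the initial arcs of the two branches pass over $I$ as graphs $\gamma^u$ and $\gamma^s$. Call a $g$-orbit \emph{primary} if it meets $\gamma^u\cap\gamma^s$. The map $g$ moves points along these graphs in one direction, by steps of order $\delta$. So every primary orbit meets $\gamma^u\cap\gamma^s$ within $O(\delta)$ of the middle of $I$.

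\subsection{There are at least two primary orbits}

Suppose there is at most one. Take $z\in\gamma^u$ and $z'\in\gamma^s$ with the same angle, near the middle of $I$, and with $z=z'$ if a primary orbit exists. Let $A$ be the path which runs from $O_0$ to $z$ in $W^u$, then vertically to $z'$, then to $O_1$ in $W^s$.

The chain $\sum_{j=0}^{q-1}f^j(A)$ is closed, because $O_0$ and $O_1$ lie on the same orbit of $f$. Since $f$ preserves area on a disk, this chain and its image enclose the same signed area. Their difference is $g(A)-A$. But $g(A)-A$ reduces to a small simple closed curve, formed by the arc of $\gamma^u$ from $z$ to $g(z)$, the arc of $\gamma^s$ from $z'$ to $g(z')$, the segment $[z,z']$ and its image. Such a curve encloses non-zero area, a contradiction.

Distinct $g$-orbits in $W^u\cap W^s$ lie on distinct stream lines. It remains to find $\rho\in(0,\rho_0]$ for which $W^u$ and $W^s$ are somewhere tangent.

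\subsection{Counting homoclinic orbits}\label{sec:count}

Suppose that $W^u$ and $W^s$ are transverse for all $\rho\in(0,\rho_0]$. The primary orbits are then finite in number and continue with $\rho$. None is gained or lost at the ends of $I$, since each passes near the middle. So their number $k$ is constant, and one of them can be followed over all of $(0,\rho_0]$. Choose injective parametrizations $u,s$ of $W^u,W^s$ by $\R$, smooth in $\rho$, such that
\[
g(u(t))=u(t+1),\qquad g(s(t))=s(t+1),
\]
and $u(0)=s(0)$ lies on that primary orbit. For $n\ge2$ put
\[
Z_n(\rho)=\{(t,t')\in(0,1)\times(-n,n):\ u(t)=s(t')\}.
\]
Its points represent distinct $g$-orbits. We make three observations.

\emph{The cardinality of $Z_n(\rho)$ does not depend on $\rho$.} By injectivity, the only solutions of $u(t)=s(t')$ on the boundary of the rectangle are $(0,0)$ and $(1,1)$. They do not move, and by transversality no other solution can merge with them. The interior solutions continue by the implicit function theorem.

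\emph{For some $n$, the set $Z_n(\rho_0)$ has more than $k$ points.} The images of $u(0)$ under $f$ make the $q$ fixed points a transverse heteroclinic cycle. By the inclination lemma, the branch $W^s$ accumulates on itself in the $C^1$ sense. So it crosses $W^u$ at infinitely many points near $u(0)$, and hence at infinitely many points of $u((0,1))$.

\emph{For fixed $n$ and small $\rho$, the set $Z_n(\rho)$ has at most $k$ points.} Some iterate of $g$ brings $u(0)=s(0)$ to a point of $\gamma^u\cap\gamma^s$ near the middle of $I$. The steps are $O(\delta)$, so the same iterate sends $u([0,1])$ into $\gamma^u$ and $s([-n,n])$ into $\gamma^s$. Thus every point of $Z_n(\rho)$ represents a primary orbit.

These observations contradict each other. As $\rho_0$ is arbitrarily small, Proposition~\ref{first} follows.\qed

\section{Proof of Proposition \ref{many}: multiplying the tangencies}\label{sec:many}

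\subsection{A heteroclinic tangency}

Let $O$ be the saddle. By Proposition~\ref{indep}, the $2$-jets of the functions $d$ of distinct tangencies can be varied freely. So after a perturbation, one of the two homoclinic orbits, $\Gamma$, is a quadratic tangency, and the other, $\Gamma'$, is transverse.

By the Birkhoff--Smale theorem \cite{PT}, every neighborhood of $O\cup\Gamma'$ contains a horseshoe which contains $O$. Passing to an iterate, we may assume that it has at least four branches. Let $O'\ne O$ be the saddle given by the fixed point of an inner branch. Then $W^u(O')$ crosses $W^s(O)$ transversally. Also $W^u(O)$, being dense in the unstable lamination, crosses $W^s_{loc}(O')$ transversally \emph{on both sides} of $O'$. These properties persist under perturbation.

Take a short path in $\Bel$ along which the splitting of $\Gamma$ changes sign. By \eqref{rate}, arcs of $W^u(O')$ converge in $C^2$ to the arc of $W^u(O)$ at $\Gamma$, uniformly along the path. Their splittings with $W^s(O)$ eventually change sign too. So a perturbation gives a quadratic tangency $\Gamma_0$ between $W^u(O')$ and $W^s(O)$.

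\subsection{Adding one homoclinic tangency}

Suppose that, besides $\Gamma_0$, the field has $k\ge0$ quadratic homoclinic tangencies $\Gamma_1,\dots,\Gamma_k$ to $O$. We create one more and keep all of these. Let $\lambda,\lambda'$ be the stable multipliers of $O,O'$. By Proposition~\ref{indep}, there is an arbitrarily short path $(X_t)_{|t|\le t_0}$ in $\Bel$, centered at our field, along which $\lambda$ is constant, the splittings of $\Gamma_0,\dots,\Gamma_k$ vanish, and $|\lambda'(t)|$ is strictly increasing.

On a section through $\Gamma_0$, write $W^u(O')$ and $W^s(O)$ as graphs of functions $u$ and $s$ over a short interval. We may assume that $d=u-s$ satisfies $d''>0$ and has the interior minimum $0$, for every $t$. Apply \eqref{rate} at $O'$, and to the reversed flow at $O$, and carry the resulting arcs along $\Gamma_0$ to the section. For large even $n$ and $m$ this gives graphs $u_n$ in $W^u(O)$ and $s_m$ in $W^s(O)$, continuous in $t$. They converge in $C^2$ to $u$ and $s$, and
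\[
|u_n-u|\asymp|\lambda'(t)|^n,\qquad |s_m-s|\asymp|\lambda|^m,
\]
where $\asymp$ means that the ratio is bounded above and below, uniformly in $x,t,n,m$. Each difference has a constant sign. Since both sides of $O'$ are available, we can make the two signs agree.

Let $n,m\to\infty$ with $|\lambda'(0)|^n\asymp|\lambda|^m$. In the identity
\[
u_n-s_m=d+(u_n-u)-(s_m-s),
\]
the first parenthesis dominates the second at $t=t_0$, and the second dominates the first at $t=-t_0$. So $\min(u_n-s_m)$ has opposite signs at $\pm t_0$, and vanishes for some $t$. By $C^2$ convergence this minimum is interior and non-degenerate. It gives a quadratic homoclinic tangency to $O$. This orbit passes arbitrarily close to the point where $\Gamma_0$ meets the section, so it differs from $\Gamma_1,\dots,\Gamma_k$.

We repeat this step $N$ times. Each new orbit stays close to a compact invariant subset of $U$, so all of them lie in $U$.\qed

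\appendix
\section{Proof of Proposition \ref{indep}: distributions supported on stream lines}

Dot products are extended bilinearly to $\CC^3$. A complex vector at a point of a curve is \emph{admissible} if its component $v$ normal to the curve satisfies $v\cdot v\ne0$. Every real vector not tangent to the curve is admissible.

\begin{lemma}\label{pde}
Let $T$ be a complex valued distribution acting on vector fields. Assume that it is supported in a compact set $K\subset\R^3$ which is a countable union of smooth arcs. Assume also that an open set $\Omega$ meets $K$ in one smooth arc $\gamma$, and that for $W$ supported in $\Omega$,
\begin{equation}\label{form}
T(W)=\int\Big(\nu\cdot D^jW(e_1,\dots,e_j)+\text{terms of order less than $j$ in $W$}\Big)(\gamma(t))\,dt .
\end{equation}
Here all coefficients are smooth in $t$, the vectors $\nu,e_1,\dots,e_j$ are admissible, and $\nu$ is normal to $\gamma$. Then $T$ does not vanish on $\Bel$.
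\end{lemma}

\begin{proof}
Suppose it does. Put $\mathcal L=\nabla\Div+\curl+1$ and $S(Z)=T(\mathcal LZ)$. If $\Delta Z+Z=0$, then $\curl\mathcal LZ=\mathcal LZ$. The spherical waves $j_l(|x|)Y_{lm}(x/|x|)$ solve the Helmholtz equation and are $O(1/|x|)$ with all their derivatives. So $\mathcal L$ sends their products with constant vectors into $\Bel$, and each component $S_k$ of $S$ annihilates them.

Let $E(x)=-e^{i|x|}/(4\pi|x|)$ and $v_k=E*S_k$, so that $(\Delta+1)v_k=S_k$. By the addition theorem \cite[Chapter 2]{CK}, $x\mapsto E(y-x)$ is a series of spherical waves on $\{|x|<|y|\}$, converging locally uniformly with all derivatives. Hence $v_k$ vanishes near infinity. It is analytic outside $K$. The complement of $K$ is connected, because from a point outside $K$ almost every point of $\R^3$ is reached by a segment that misses $K$. So $v_k$ is supported in $K$.

Near $\gamma$ use the coordinates $\gamma(t)+w_1n_1(t)+w_2n_2(t)$, where $(n_1,n_2)$ is a parallel orthonormal frame of the normal bundle. By \cite[Theorem 2.3.5]{Ho}, a non-zero distribution supported on $\gamma$ has locally a unique expression
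\[
\varphi\mapsto\sum_{|\alpha|\le r}\big\langle a_\alpha,\ \partial_w^\alpha\varphi|_{w=0}\big\rangle,
\]
where the $a_\alpha$ are distributions in $t$, not all zero for $|\alpha|=r$. Call $\sum_{|\alpha|=r}a_\alpha\xi^\alpha$ its \emph{symbol}, and identify $\xi$ with $\xi_1n_1+\xi_2n_2$. The Laplacian is $\partial_{w_1}^2+\partial_{w_2}^2$ plus terms with at most one derivative in $w$. So $\Delta+1$ multiplies symbols by $\xi\cdot\xi$, and the symbol of each $S_k=(\Delta+1)v_k$ vanishes at $\xi=n_1+in_2$.

On the other hand, by \eqref{form}, the part of degree $j+2$ of $S$ is
\[
(\xi\cdot\nu)(\xi\cdot e_1)\cdots(\xi\cdot e_j)\,\xi ,
\]
and there is no part of higher degree. At $\xi=n_1+in_2$ no factor vanishes, because $v\cdot v=(\xi\cdot v)(\bar\xi\cdot v)$ for every normal vector $v$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
The quantities of \S\ref{sec:quant} are defined for all smooth fields near $X$, Beltrami or not. By the smooth dependence of periodic orbits and invariant manifolds \cite{Ir}, each is differentiable with respect to some $C^r$ norm on a ball. Its differential is thus a distribution. It is supported in the closure of the orbit, since a change of the field away from this set leaves the quantity unchanged.

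We check that it has the form \eqref{form}. Take a small flow box $\Omega$ around a point of the orbit which precedes the section. In case (c), take a point where the ellipses are not circles. Use coordinates $(t,z)$ on $\Omega$, where $X=\partial_t$ and $z$ is the coordinate of the section transported by the flow. Adding to $X$ a field $W$ supported in $\Omega$ changes the holonomy across $\Omega$, to first order, by $z\mapsto\int W^z(t,z)\,dt$, where $W^z$ is the $z$-component of $W$.

In case (b) the germ of $s$ is unchanged, and the variation of $d(x)$ is
\[
\int\big(W^y-u'(x)W^x\big)(t,x,u(x))\,dt .
\]
Differentiating $j$ times at $x=0$ gives \eqref{form} with real admissible vectors: $\nu$ is normal to the unstable manifold, and $e_1=\dots=e_j$ is tangent to it and transverse to $X$.

In cases (a) and (c), use eigencoordinates of the linearized return map of $X$. The variations of $\lambda,\Lambda,B,C$ are those of Taylor coefficients of the return map of degrees $j=1,1,3,q-1$, modulo variations of coefficients of lower degree. This gives \eqref{form}, with eigenvectors as the $e_i$ and an eigencovector as $\nu$. For a saddle these are real, hence admissible. For an elliptic orbit, let $e$ be the normal component of an eigenvector. The invariant ellipses are $\{\mathrm{Re}(\zeta e):|\zeta|=\text{const}\}$, and they are circles exactly when $e\cdot e=0$. The normal components of the $e_i$ are multiples of $e$ or $\bar e$, and $\nu$ is a multiple of $X\times e$ or $X\times\bar e$. So all of them are admissible.

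Now let $T$ be a non-trivial linear combination of the differentials. Let $K$ be the union of the closures of the orbits that occur in it. If a tangency occurs, select one; otherwise select any of the periodic orbits that occur. A small flow box as above meets $K$ only in an arc of the selected orbit. The quantities of this orbit have distinct orders $j$, so $T$ has the form \eqref{form}, with $j$ the highest order present. By Lemma~\ref{pde}, $T$ does not vanish on $\Bel$.
\end{proof}

\end{document}
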